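\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}

\title{Lax pair, B\"acklund transformation and conservation laws\\ of the Hietarinta equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1987 Hietarinta found a KdV-type bilinear equation with three free parameters that has 3-soliton solutions. Its nonlinear form was obtained recently, but its Lax pair and B\"acklund transformation have remained unknown. We give both, for all values of the parameters. The Lax pair consists of two third-order scalar operators. It leads to an $8\times8$ zero-curvature representation with a non-removable spectral parameter. We also prove a permutability theorem with an explicit superposition formula, and construct infinitely many independent local conservation laws.

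\medskip
PACS Number(s): 02.30.Ik, 02.30.Jr, 05.45.Yv
\end{abstract}

\section{Introduction}\label{sec-1}

Hirota's bilinear method \cite{Hirota-book} provides a practical test of integrability: a KdV-type bilinear equation always has 2-soliton solutions, but only exceptionally has general 3-soliton solutions. Hietarinta's search based on this test \cite{Hie-1987} produced, along with members of the KP and BKP families, the new equation
\begin{equation}\label{Hie}
\bigl[D_XD_T(D_X^2+\sqrt3D_XD_T+D_T^2)+a_0D_X^2+b_0D_XD_T+c_0D_T^2\bigr]F\cdot F=0,
\end{equation}
with arbitrary constants $a_0,b_0,c_0$. It is called the Hietarinta equation. Further evidence of its integrability came from 4-soliton solutions and Painlev\'e analysis \cite{GRH-1990,Hie-1997}.

Zhang, Liu and Zhang \cite{ZLZ} used Bell polynomials to convert bilinear equations into nonlinear ones. They obtained the nonlinear form of \eqref{Hie}, and proposed the search for its B\"acklund transformation and Lax pair. Their procedure has since been extended to other types of bilinear equations \cite{LZZZ}. The 2026 review \cite[Sec.~3.2.3]{Zhang-2026} still lists the Lax pair and B\"acklund transformation of \eqref{Hie} as unknown. On the side of solutions, Shi \cite[Theorem 1.2]{Shi-2} (see also \cite{Shi-1}) proved that the 3-soliton condition implies all $N$-soliton conditions for an irreducible even symbol. This applies to \eqref{Hie} whenever its symbol is irreducible.

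In this paper we solve the problem of the Lax pair and B\"acklund transformation. After a real linear change of coordinates, \eqref{Hie} reads
\begin{equation}\label{HieP}
\cP(D)F\cdot F=0,\qquad \cP(D)=D_x^4-D_xD_t^3+aD_x^2+bD_xD_t+cD_t^2 .
\end{equation}
Put $\kappa=(a^2-4bc)/12$, and for $\lambda\in\mathbb C$ consider
\begin{subequations}\label{BT-F}
\begin{align}
&\bigl[D_x^2D_t-\tfrac23cD_x+(\tfrac16a+\lambda)D_t\bigr]G\cdot F=0,\\
&\bigl[2D_x^3+D_t^3+(a-6\lambda)D_x-bD_t\bigr]G\cdot F=0,\\
&\bigl[\cP(D)-9\lambda^2+3\kappa\bigr]G\cdot F=0.
\end{align}
\end{subequations}
We prove the following for all $a,b,c$.
\begin{enumerate}
\item The first two equations linearize to a Lax pair, and the three together give a zero-curvature representation of \eqref{HieP} (Theorems \ref{thm-lax} and \ref{thm-zc}).
\item If $F$ solves \eqref{HieP}, the solutions $G$ of \eqref{BT-F} form an 8-dimensional space. Those on an explicit quadric solve \eqref{HieP} again (Theorem \ref{thm-bt}).
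\item If $G$ and $H$ are such solutions, with parameters $\lambda\neq\mu$, then
\begin{equation}\label{NSF-F}
6(\lambda-\mu)F\widehat F=\bigl[\cP(D)+3(\lambda-\mu)^2\bigr]G\cdot H
\end{equation}
defines a fourth solution $\widehat F$, which is a B\"acklund transform of both $G$ and $H$ (Theorem \ref{thm-nsf}).
\item There are infinitely many independent local conservation laws (Theorem \ref{thm-cl}).
\end{enumerate}

The general techniques are established ones. The passage from a bilinear B\"acklund transformation to a linear problem is due to Hirota \cite{Hir-1974}, and its Bell polynomial version to Lambert, Gilson and their collaborators \cite{Gilson,Lambert}. The closest precedent for the cubic equations in \eqref{BT-F} is the B\"acklund transformation of the Sawada--Kotera equation \cite{SK}. Bilinear superposition formulae go back to \cite{HS-1978}, multilinear Hirota operators to \cite{GRH-1994}, and Riccati expansions for conservation laws are as in \cite{WSK}.

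Sec.~\ref{sec-2} brings the equation to a normal form. The Lax pair is given in Sec.~\ref{sec-3}, the B\"acklund transformation and superposition formula in Sec.~\ref{sec-4}, and the conservation laws in Sec.~\ref{sec-5}. Sec.~\ref{sec-6} contains concluding remarks.

\section{Bell polynomials and a normal form}\label{sec-2}

Functions are smooth and complex valued on a rectangle in the plane, and a function by which we divide is assumed not to vanish there. We write $\mathbf x=(x,t)$, $\nabla=(\partial_x,\partial_t)^{\mathsf T}$ and $D=(D_x,D_t)^{\mathsf T}$.

\subsection{Linearization by Bell polynomials}

Let $q=2\ln f$ and
\begin{equation}\label{uvw}
u=q_{xx},\quad v=q_{xt},\quad w=q_{tt},\qquad\text{so that}\qquad u_t=v_x,\quad v_t=w_x .
\end{equation}
The Taylor coefficients of $f^{-2}\e^{y\cdot D}f\cdot f$ in $y$ are given by the even Bell polynomials ($P$-polynomials) of $q$ \cite{Gilson,ZLZ}. Moreover,
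\begin{equation}\label{prod}
\e^{y\cdot D}(f\psi)\cdot(f\phi)=(\e^{y\cdot D}f\cdot f)(\e^{y\cdot D}\psi\cdot\phi).
\end{equation}
For $p=(k,l)^{\mathsf T}$ define
\begin{equation}\label{QCJ}
Q(p)=k^4-kl^3,\qquad
C(p)=\begin{pmatrix}\frac13k^3+\frac16l^3\\ -k^2l\end{pmatrix},\qquad
J(p)=3\frac{\partial C}{\partial p}=\begin{pmatrix}3k^2&\frac32l^2\\-6kl&-3k^2\end{pmatrix}.
\end{equation}
From \eqref{prod} we get
\begin{align}
E&:=f^{-2}Q(D)f\cdot f=u_{xx}-v_{tt}+3u^2-3vw,\label{E}\\
f^{-2}Q(D)(f\psi)\cdot(f\phi)&=\bigl[Q(D)+6uD_x^2-3wD_xD_t-3vD_t^2+E\bigr]\psi\cdot\phi .\label{Qpsi}
\end{align}
We will use the linear operators
\begin{align}
\cC_f\psi&:=f^{-2}C(D)(f\psi)\cdot f=
\begin{pmatrix}\frac13\psi_{xxx}+\frac16\psi_{ttt}+u\psi_x+\frac12w\psi_t\\ -\psi_{xxt}-2v\psi_x-u\psi_t\end{pmatrix},\label{Cf}\\
\cQ_f\psi&:=f^{-2}Q(D)(f\psi)\cdot f=(N+E)\psi,\label{Qf}
\end{align}
where
\[
N=\partial_x^4-\partial_x\partial_t^3+6u\partial_x^2-3w\partial_x\partial_t-3v\partial_t^2 .
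\]
Finally, $\cJ_f$ is the matrix operator obtained from $J(\nabla)$ by replacing each $\partial_i\partial_j$ with $\partial_i\partial_j+3q_{ij}$, where $i,j\in\{x,t\}$. Comparison with \eqref{Cf} shows that
\begin{equation}\label{Jgrad}
\cJ_f\nabla=9\,\cC_f .
\end{equation}

\subsection{Normal form of the Hietarinta equation}

Set $x=\sqrt3X-T$ and $t=T$. Then $D_X=\sqrt3D_x$ and $D_T=D_t-D_x$, and the quartic part of \eqref{Hie} equals $-\sqrt3\,Q(D)$. Thus \eqref{Hie} becomes \eqref{HieP} with
\[
a=b_0-\sqrt3a_0-\frac{c_0}{\sqrt3},\qquad b=\frac{2c_0}{\sqrt3}-b_0,\qquad c=-\frac{c_0}{\sqrt3}.
\]
Next let
\[
f_0=\exp\Bigl(\frac a{24}x^2-\frac c6xt-\frac b{12}t^2\Bigr).
\]
For this function $(u,v,w)=(a/6,-c/3,-b/3)$ and $E=\kappa$. With $f=f_0F$ and $g=f_0G$, formula \eqref{Qpsi} gives
\begin{equation}\label{gauge}
[Q(D)-\kappa]\,g\cdot f=f_0^2\,\cP(D)G\cdot F .
\end{equation}
So the Hietarinta equation is equivalent to
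\begin{equation}\label{Hf}
[Q(D)-\kappa]f\cdot f=0,
\end{equation}
whose nonlinear form is
\begin{equation}\label{Hn}
u_{xx}-v_{tt}+3u^2-3vw=\kappa,\qquad u_t=v_x,\qquad v_t=w_x .
\end{equation}
Up to the change of coordinates and the constant shifts of $u,v,w$, this is the nonlinear form found in \cite{ZLZ}. From now on a \emph{solution} means a solution of \eqref{Hf}.

In the same way \eqref{BT-F} turns into
\begin{equation}\label{BT}
[C(D)-\lambda D]\,g\cdot f=0,\qquad [Q(D)-\epsilon(\lambda)]\,g\cdot f=0,\qquad \epsilon(\lambda)=9\lambda^2-2\kappa .
\end{equation}
We write $g\sim_\lambda f$ when \eqref{BT} holds. This relation is symmetric in $f$ and $g$, because $C(p)-\lambda p$ is odd and $Q(p)$ is even.

\section{Lax pair}\label{sec-3}

In this section $q$ is an arbitrary function, and \eqref{uvw} is used without comment.

\subsection{Scalar form}

With $g=f\psi$, the cubic equations in \eqref{BT} read $\cC_f\psi=\lambda\nabla\psi$. Equivalently, $L\psi=M\psi=0$, where
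\begin{equation}\label{LM}
L=\partial_x^2\partial_t+2v\partial_x+(u+\lambda)\partial_t,\qquad
M=2\partial_x^3+\partial_t^3+6(u-\lambda)\partial_x+3w\partial_t .
\end{equation}

\begin{theorem}\label{thm-lax}
Let $\alpha=6u_x+3w_t$ and $\beta=-3u_t$. For every $q$ and $\lambda$,
\begin{equation}\label{comm}
[L,M]=\alpha L+\beta M+2(E_t\partial_x-E_x\partial_t).
\end{equation}
In particular, $[L,M]=\alpha L+\beta M$ if and only if $E$ is constant.
\end{theorem}

\begin{proof}
The terms containing $\lambda$ are $\lambda(18u_t\partial_x+\alpha\partial_t)$ on both sides, so we may take $\lambda=0$. Put $A=2v\partial_x+u\partial_t$ and $B=6u\partial_x+3w\partial_t$, and let subscripts on $A,B$ differentiate their coefficients. By the Leibniz rule,
\begin{align*}
[L,M]={}&\bigl(2B_x\partial_x\partial_t+B_t\partial_x^2-6A_x\partial_x^2-3A_t\partial_t^2\bigr)\\
&+\bigl(B_{xx}\partial_t+2B_{xt}\partial_x-6A_{xx}\partial_x-3A_{tt}\partial_t\bigr)\\
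&+\bigl(B_{xxt}-2A_{xxx}-A_{ttt}+[A,B]\bigr).
\end{align*}
The first bracket equals $\alpha\partial_x^2\partial_t+\beta(2\partial_x^3+\partial_t^3)$. The second equals
\[
12(u_{xt}-v_{xx})\partial_x^2+6(w_{xt}-v_{tt})\partial_x\partial_t+3(w_{xx}-u_{tt})\partial_t^2=0 .
\]
The third equals
\[
(2u_{xxt}-2v_{ttt}+12vu_x-6uu_t-6wv_t)\partial_x
+(2v_{xtt}-2u_{xxx}+6vw_x+3uw_t-6uu_x-3wu_t)\partial_t .
\]
Subtracting $\alpha A+\beta B$ from it leaves $2E_t\partial_x-2E_x\partial_t$.
\end{proof}

\subsection{Zero-curvature form}

To fix the value of the constant $E$ we add a fourth-order equation:
\begin{equation}\label{lin}
L\psi=0,\qquad M\psi=0,\qquad N\psi=3d\,\psi,\qquad d=3\lambda^2-\kappa .
\end{equation}
When $f$ is a solution, \eqref{Cf} and \eqref{Qf} show that \eqref{lin} is equivalent to $f\psi\sim_\lambda f$.

Introduce
\[
\Psi=(\psi,\psi_x,\psi_t,\psi_{xx},\psi_{xt},\psi_{tt},\psi_{xxx},\psi_{xtt})^{\mathsf T},
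\]
and abbreviate $s_1=u+\lambda$, $s_2=2\lambda-4u$, $s_3=6(\lambda-u)=2s_1+2s_2$. The first two equations of \eqref{lin} express $\psi_{xxt}$ and $\psi_{ttt}$ through $\Psi$. The equations $(L\psi)_x=(L\psi)_t=0$ then give $\psi_{xxxt}$ and $\psi_{xxtt}$. Finally, $(M\psi)_x=0$ and $N\psi=3d\psi$ give $\psi_{xxxx}$ and $\psi_{xttt}$. The result is
\begin{equation}\label{UV}
\Psi_x=U\Psi,\qquad \Psi_t=V\Psi,
\end{equation}
with
\[
U=\begin{pmatrix}
0&1&0&0&0&0&0&0\\
0&0&0&1&0&0&0&0\\
0&0&0&0&1&0&0&0\\
0&0&0&0&0&0&1&0\\
0&-2v&-s_1&0&0&0&0&0\\
0&0&0&0&0&0&0&1\\
d&-2u_x&-v_t&s_2&0&v&0&0\\
0&-2v_t&-u_t&0&-2v&-s_1&0&0
\end{pmatrix},
\]
\[
V=\begin{pmatrix}
0&0&1&0&0&0&0&0\\
0&0&0&0&1&0&0&0\\
0&0&0&0&0&1&0&0\\
0&-2v&-s_1&0&0&0&0&0\\
0&0&0&0&0&0&0&1\\
0&s_3&-3w&0&0&0&-2&0\\
0&-2u_t&-u_x&-2v&-s_1&0&0&0\\
-2d&-2u_x&-v_t&2s_1&-3w&-2v&0&0
\end{pmatrix}.
\]
Conversely, \eqref{UV} forces the components of $\Psi$ to be the listed derivatives of $\psi=\Psi_1$. Rows 4 and 6 of $V$ then say $L\psi=M\psi=0$. Row 7 of $U$ minus row 8 of $V$ says $N\psi=3d\psi$. So \eqref{lin} and \eqref{UV} are equivalent.

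\begin{theorem}\label{thm-zc}
Let $\mathsf e_{ij}$ be the matrix units. For every $q$ and $\lambda$,
\begin{equation}\label{zc}
U_t-V_x+[U,V]=(E-\kappa)(\mathsf e_{73}+2\mathsf e_{82}).
\end{equation}
Hence, for any fixed $\lambda$, the system \eqref{lin} has an 8-dimensional solution space if and only if \eqref{Hn} holds.
\end{theorem}

\begin{proof}
Let $U_i,V_i$ be the $i$-th rows. The $i$-th row of the left side of \eqref{zc}, applied to $\Psi$, is $\partial_t(U_i\Psi)-\partial_x(V_i\Psi)$, with derivatives of $\Psi$ replaced according to \eqref{UV}.

Rows 1--3 vanish because $V_2=U_3$, $V_4=U_5$ and $V_5=U_6$. Rows 4--6 vanish because
\[
\partial_x(V_4\Psi)=V_7\Psi,\qquad \partial_t(U_5\Psi)=U_8\Psi,\qquad \partial_x(V_6\Psi)=V_8\Psi,
\]
the last equality using $s_3-2s_2=2s_1$. For the remaining two rows we find
\begin{align*}
\partial_t(U_7\Psi)&=(d-v_{tt}-s_1s_2-3vw)\Psi_3+Z_7, &
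\partial_x(V_7\Psi)&=(s_1^2-u_{xx})\Psi_3+Z_7,\\
\partial_t(U_8\Psi)&=(-2v_{tt}-s_1s_3)\Psi_2+Z_8, &
\partial_x(V_8\Psi)&=(6vw-2d-2u_{xx})\Psi_2+Z_8,
\end{align*}
with the common parts
\begin{align*}
Z_7&=(2vs_1-2u_{xt})\Psi_2-4u_t\Psi_4-2u_x\Psi_5-2v\Psi_7,\\
Z_8&=(3ws_1-u_{tt})\Psi_3-4v_t\Psi_5-2u_t\Psi_6+2s_1\Psi_7-2v\Psi_8 .
\end{align*}
Since $s_1s_3=2s_1(s_1+s_2)=6(\lambda^2-u^2)$, the two differences are $(E-\kappa)\Psi_3$ and $2(E-\kappa)\Psi_2$. The last assertion follows from the Frobenius theorem.
\end{proof}

The parameter $\lambda$ cannot be removed by a gauge matrix depending on $\lambda$, on $u,v,w$ and on their derivatives. Indeed, consider a constant solution of \eqref{Hn} with $v=0$ and $3u^2=\kappa$. There such a gauge transformation acts on $U$ by conjugation. But $\psi=\e^{kx}$ with $k^2=3(\lambda-u)$ satisfies \eqref{lin}, so $U$ has the eigenvalues $\pm\sqrt{3(\lambda-u)}$. These are unbounded in $\lambda$.

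\section{B\"acklund transformation and superposition formula}\label{sec-4}

\subsection{Trilinear identities}

For two vectors $p=(k,l)^{\mathsf T}$ and $p'=(k',l')^{\mathsf T}$ put
\[
\Sigma=p+p',\qquad \Delta=p-p',\qquad r=p-2p',\qquad r'=p'-2p,
\]
and let $\Theta(p,p')=rQ(p)+J(r)C(p)$. The following polynomial identities play the role of Hirota's exchange formulae.

\begin{lemma}\label{lem-poly}
We have
\begin{align}
2\Sigma\,Q(\Delta)&=\Theta(p,p')+\Theta(p',p),\label{I1}\\
J(r)p&=12C(\Delta)-3C(p)+12C(p'),\label{I2}\\
J(\Sigma)C(\Delta)&=\Sigma\,Q(\Delta)+rQ(p)-2r'Q(p')-J(r)C(p),\label{I3}\\
J(\Sigma)\Delta&=12C(p)-12C(p')-3C(\Delta).\label{I4}
\end{align}
\end{lemma}

\begin{proof}
Both sides of \eqref{I1} are symmetric in $p,p'$ and homogeneous of degree 5. It therefore suffices to compare the terms of degree $0,1,2$ in $p'$. On the right these make up exactly $\Theta(p,p')$.

The terms of $Q(\Delta)$ of degree 1 and 2 in $p'$ are
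\[
Q_1=(l^3-4k^3)k'+3kl^2l',\qquad Q_2=6k^2k'^2-3l^2k'l'-3kll'^2 .
\]
Also $J(r)=J(p)-2J_1+4J(p')$, where $J_1=(k'\partial_k+l'\partial_l)J(p)$. The three comparisons are the first equalities below. In each line both sides expand to the vector on the right, where $m_1=k^2l$ and $m_2=2k^3+l^3$:
\begin{align*}
pQ(p)&=J(p)C(p)=(k^5-k^2l^3,\ k^4l-kl^4)^{\mathsf T},\\
pQ_1+2p'Q(p)&=-J_1C(p)=\bigl(3ll'm_1-kk'm_2,\ (kl'+k'l)m_2-6kk'm_1\bigr)^{\mathsf T},\\
pQ_2+p'Q_1&=2J(p')C(p)=\bigl(k'^2m_2-3l'^2m_1,\ 6k'^2m_1-2k'l'm_2\bigr)^{\mathsf T}.
\end{align*}

For \eqref{I2}, let $\tilde C$ be the symmetric trilinear map with $\tilde C(p,p,p)=C(p)$. Then $J(r)p=9\tilde C(r,r,p)$, and both sides equal $9C(p)-36\tilde C(p,p,p')+36\tilde C(p,p',p')$.

Finally, the substitution $(p,p')\mapsto(\Delta,p)$ sends $(\Sigma,\Delta,r,r')$ to $(-r',-p',-\Sigma,-r)$. It turns \eqref{I1} into \eqref{I3} and \eqref{I2} into \eqref{I4}.
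\end{proof}

Given an ordered triple of functions $(f;g,h)$ and a polynomial $S(p,p')$, define
\[
\langle S\rangle=S(\nabla_1-\nabla_0,\nabla_2-\nabla_0)\,f(\mathbf x_0)g(\mathbf x_1)h(\mathbf x_2)\big|_{\mathbf x_0=\mathbf x_1=\mathbf x_2=\mathbf x}.
\]
For any polynomial $R$ we have, as Taylor series in $y$,
\begin{equation}\label{gen}
\begin{aligned}
\langle \e^{y\cdot\Sigma}R(\Delta)\rangle&=(R(D)g\cdot h)(\mathbf x+y)\,f(\mathbf x-2y),\\
\langle \e^{y\cdot r}R(p)\rangle&=(R(D)g\cdot f)(\mathbf x+y)\,h(\mathbf x-2y),\\
\langle \e^{y\cdot r'}R(p')\rangle&=(R(D)h\cdot f)(\mathbf x+y)\,g(\mathbf x-2y).
\end{aligned}
\end{equation}
This gives two rules.
\begin{itemize}
\item[(i)] If $R(D)g\cdot f=0$, then $\langle S(r)R(p)\rangle=0$ for every polynomial $S$. Likewise, $R(D)h\cdot f=0$ implies $\langle S(r')R(p')\rangle=0$.
\item[(ii)] Let $Y=f^{-2}R(D)g\cdot h$. Then $\langle R(\Delta)\rangle=f^3Y$. For scalar $R$ we have $\langle\Sigma R(\Delta)\rangle=f^3\nabla Y$, and for vector-valued $R$ we have $\langle J(\Sigma)R(\Delta)\rangle=f^3\cJ_fY$.
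\end{itemize}
Rule (ii) follows from the expansion
\[
f(\mathbf x+y)^2f(\mathbf x-2y)=f^3\Bigl(1+\tfrac32\sum_{i,j}q_{ij}y_iy_j+O(y^3)\Bigr).
\]

\begin{lemma}\label{lem-N}
If $f$ is a solution, then for every function $\psi$ and constant $\nu$,
\begin{equation}\label{Nid}
\nabla\bigl(\cQ_f-\epsilon(\nu)\bigr)\psi=(\cJ_f+9\nu)(\cC_f-\nu\nabla)\psi .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{I1} to the triple $(f;f\psi,f)$. By (ii), the left side gives $2f^3\nabla\cQ_f\psi$. The second line of \eqref{gen}, with $h=f$, gives
\[
\langle\Theta(p,p')\rangle=f^3(\nabla\cQ_f\psi+\cJ_f\cC_f\psi).
\]
Since $C(D)f\cdot f=0$ and $[Q(D)-\kappa]f\cdot f=0$, rule (i) gives
\[
\langle\Theta(p',p)\rangle=\kappa\langle r'\rangle=-2\kappa f^3\nabla\psi .
\]
Hence $\nabla(\cQ_f+2\kappa)\psi=\cJ_f\cC_f\psi$. By \eqref{Jgrad} this is \eqref{Nid}.
\end{proof}

For two parameters $\lambda,\mu$ we use the notation
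\[
\nu=-\lambda-\mu,\qquad \gamma=4(\lambda^2+\lambda\mu+\mu^2)-\kappa,\qquad R_{\lambda\mu}(p)=Q(p)-\kappa+3(\lambda-\mu)^2 .
\]
All three are symmetric in $\lambda$ and $\mu$.

\begin{lemma}\label{lem-M}
Suppose that $g\sim_\lambda f$, that $[C(D)-\mu D]h\cdot f=0$, and that $[Q(D)-\epsilon(\mu)]h\cdot f=If^2$ for a constant $I$. Put $W=f^{-2}[C(D)-\nu D]g\cdot h$. Then
\begin{equation}\label{M1}
\nabla\bigl(f^{-2}R_{\lambda\mu}(D)g\cdot h\bigr)=6(\lambda-\mu)W-I\,\nabla(g/f).
\end{equation}
If $I=0$, then also
\begin{equation}\label{M2}
f^2(\cJ_f-9\nu)W=9\gamma\,Dg\cdot h .
\end{equation}
\end{lemma}

\begin{proof}
Write $S\equiv S'$ if $\langle S\rangle=\langle S'\rangle$ for the triple $(f;g,h)$. First let $I=0$. By (i) and \eqref{I2},
\begin{equation}\label{cong}
\begin{gathered}
rQ(p)\equiv\epsilon(\lambda)r,\qquad r'Q(p')\equiv\epsilon(\mu)r',\\
J(r)C(p)\equiv\lambda J(r)p\equiv12\lambda C(\Delta)-3\lambda^2p+12\lambda\mu p'.
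\end{gathered}
\end{equation}
Therefore
\[
\Theta(p,p')\equiv12\lambda C(\Delta)+(6\lambda^2-2\kappa)p+(12\lambda\mu-18\lambda^2+4\kappa)p'.
\]
The same holds with $(p,\lambda)$ and $(p',\mu)$ interchanged. Substitution in \eqref{I1} gives
\begin{equation}\label{SQ}
\Sigma\,Q(\Delta)\equiv6(\lambda-\mu)C(\Delta)+\kappa\Sigma+3(\lambda-\mu)\bigl[(\lambda+3\mu)p-(3\lambda+\mu)p'\bigr].
\end{equation}
This is $\Sigma R_{\lambda\mu}(\Delta)\equiv6(\lambda-\mu)[C(\Delta)-\nu\Delta]$, which is \eqref{M1} by (ii).

If $I\ne0$, the only change is that $\langle r'Q(p')\rangle$ acquires the term
\[
g\nabla(If^2)-2If^2\nabla g=-2If^3\nabla(g/f).
\]
After \eqref{I1} is divided by $2f^3$, this is the last term of \eqref{M1}.

Now take $I=0$ again. Inserting \eqref{cong} and \eqref{SQ} into \eqref{I3}, and using (i) in \eqref{I4}, we get
\begin{align*}
J(\Sigma)C(\Delta)&\equiv6\nu C(\Delta)+(15\lambda^2+6\lambda\mu+27\mu^2-9\kappa)p-(27\lambda^2+6\lambda\mu+15\mu^2-9\kappa)p',\\
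J(\Sigma)\Delta&\equiv-3C(\Delta)+12\lambda p-12\mu p'.
\end{align*}
It follows that $[J(\Sigma)-9\nu][C(\Delta)-\nu\Delta]\equiv9\gamma\Delta$. By (ii) this is \eqref{M2}.
\end{proof}

\subsection{B\"acklund transformation}

Define the quadratic form
\begin{equation}\label{K}
K_\lambda(\Psi)=d\,\psi^2+\psi_x(s_2\psi_x-2\psi_{xxx})+\psi_t(v\psi_t+\psi_{xtt})+\psi_{xx}^2-\psi_{xt}\psi_{tt}.
\end{equation}
It has rank 8 if $d\ne0$, and rank 7 if $d=0$.

\begin{theorem}\label{thm-bt}
Let $f$ be a solution and $\lambda\in\mathbb C$. The functions $g=f\psi$ with $g\sim_\lambda f$ form an 8-dimensional space, parametrized by the value of $\Psi$ at any one point. For each of them $K_\lambda(\Psi)$ is constant, and
\begin{equation}\label{gg}
[Q(D)-\kappa]g\cdot g=6K_\lambda(\Psi)f^2 .
\end{equation}
Thus $g$ is a solution if and only if $K_\lambda(\Psi)$ vanishes at one point.
\end{theorem}

\begin{proof}
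The first statement is Theorem \ref{thm-zc}. Formula \eqref{M1} with $h=g$, $\mu=\lambda$ and $I=0$ shows that $f^{-2}[Q(D)-\kappa]g\cdot g$ is constant. By \eqref{Qpsi}, one half of this constant is
\[
\psi N\psi+\psi_x(\psi_{ttt}-4\psi_{xxx}-6u\psi_x+3w\psi_t)+3\psi_t(\psi_{xtt}+v\psi_t)+3\psi_{xx}^2-3\psi_{xt}\psi_{tt}.
\]
Substituting $N\psi=3d\psi$ and $\psi_{ttt}=s_3\psi_x-3w\psi_t-2\psi_{xxx}$ turns this into $3K_\lambda(\Psi)$.
\end{proof}

If the last two components of $\Psi$ are replaced by $\psi_{xxx}-\frac12s_2\psi_x$ and $\psi_{xtt}+v\psi_t$, the form $K_\lambda$ has constant coefficients. So on solutions, and for $d\neq0$, the pair $(U,V)$ is gauge equivalent to a pair with values in $\mathfrak{so}(8,\mathbb C)$.

\subsection{Superposition formula}

\begin{theorem}\label{thm-nsf}
Let $f,g,h$ be solutions with $g\sim_\lambda f$, $h\sim_\mu f$ and $\lambda\ne\mu$. Define $\hat f$ by
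\begin{equation}\label{NSF}
6(\lambda-\mu)f\hat f=R_{\lambda\mu}(D)\,g\cdot h .
\end{equation}
Then $\hat f$ is a solution, $\hat f\sim_\mu g$ and $\hat f\sim_\lambda h$. Moreover,
\begin{equation}\label{Mou}
D\hat f\cdot f=[C(D)-\nu D]g\cdot h,\qquad [C(D)-\nu D]\hat f\cdot f=\gamma\,Dg\cdot h .
\end{equation}
In particular, $\hat f$ is not identically zero unless $\gamma\,Dg\cdot h$ is.
\end{theorem}

By \eqref{gauge}, formula \eqref{NSF} is \eqref{NSF-F} with $\hat f=f_0\widehat F$.

\begin{proof}
\emph{Step 1: reduction to generic data.} Put $\psi=g/f$ and $\phi=h/f$, with corresponding vectors $\Psi$ and $\Phi$. Fix a point. The values of $\Psi,\Phi$ there range over the product of the quadrics $K_\lambda=0$ and $K_\mu=0$. This product is irreducible, since both ranks are at least 7.

Each asserted identity, evaluated at the point, is polynomial in these values. The polynomial $\psi\phi(\psi_x\phi_t-\psi_t\phi_x)$ is not identically zero on the product, because $K_\lambda=0$ can be solved for $\psi_{xxx}$ whenever $\psi_x\ne0$, and likewise for $\phi$. Hence we may work in a small neighbourhood in which $g$ and $h$ do not vanish and $\nabla\psi,\nabla\phi$ are linearly independent.

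\emph{Step 2: proof of \eqref{Mou}.} Put $\omega=\hat f/f$. By \eqref{M1} we have $\nabla\omega=W$. Then \eqref{M2} and \eqref{Jgrad} give
\begin{equation}\label{om}
f^2(\cC_f-\nu\nabla)\omega=\gamma\,Dg\cdot h .
\end{equation}
These two relations are \eqref{Mou}.

\emph{Step 3: the cubic equations.} Put $\theta=f/g$ and $\chi=h/g$. From \eqref{NSF}, \eqref{Mou} and \eqref{om},
\begin{gather*}
\bigl(\cQ_g-\epsilon(\nu)\bigr)\chi=6(\lambda-\mu)\theta^2\omega-3\gamma\chi,\qquad
(\cC_g-\nu\nabla)\chi=-\theta^2\nabla\omega,\\
\gamma\nabla\chi=-\theta^2(\cC_f-\nu\nabla)\omega .
\end{gather*}
Lemma \ref{lem-N}, applied to the solution $g$ and the function $\chi$, therefore gives
\begin{equation}\label{S3}
6(\lambda-\mu)\nabla(\theta^2\omega)+3\theta^2(\cC_f-\nu\nabla)\omega+(\cJ_g+9\nu)(\theta^2\nabla\omega)=0 .
\end{equation}
Next apply \eqref{I4} to the triple $(g;\hat f,f)$. Since $f\sim_\lambda g$, we have $\cC_g\theta=\lambda\nabla\theta$, and so
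\[
\cJ_g(\theta^2\nabla\omega)=12\theta\,\cC_g(\theta\omega)-12\lambda\theta\omega\nabla\theta-3\theta^2\cC_f\omega .
\]
Substitute this into \eqref{S3}. The terms with $\cC_f\omega$ cancel, and since $6\nu+6(\lambda-\mu)=-12\mu$ we are left with
\[
12\theta\,(\cC_g-\mu\nabla)(\theta\omega)=0 .
\]
As $\theta\omega=\hat f/g$, this means $[C(D)-\mu D]\hat f\cdot g=0$. Interchanging $(g,\lambda)$ and $(h,\mu)$ only changes the sign of $\hat f$, so also $[C(D)-\lambda D]\hat f\cdot h=0$.

\emph{Step 4: the quartic equations.} By Step 3 and Lemma \ref{lem-N}, there are constants $I,I'$ with
\[
[Q(D)-\epsilon(\mu)]\hat f\cdot g=Ig^2,\qquad [Q(D)-\epsilon(\lambda)]\hat f\cdot h=I'h^2 .
\]
Apply \eqref{M1} to the triple $(g;f,\hat f)$ and use the second equation of \eqref{Mou}. This gives
\[
\nabla\bigl(g^{-2}R_{\lambda\mu}(D)f\cdot\hat f\bigr)=6(\lambda-\mu)\gamma\nabla(h/g)-I\,\nabla(f/g).
\]
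Integrate this, and do the same for the triple $(h;f,\hat f)$ with $\lambda,\mu$ interchanged. For some constants $c_1,c_2$ we obtain
\[
R_{\lambda\mu}(D)f\cdot\hat f-6(\lambda-\mu)\gamma\,gh=c_1g^2-Ifg=c_2h^2-I'fh .
\]
Thus $c_1\psi^2-I\psi=c_2\phi^2-I'\phi$, and so
\[
(2c_1\psi-I)\nabla\psi=(2c_2\phi-I')\nabla\phi .
\]
Both coefficients vanish, because the gradients are independent. Since $\psi$ and $\phi$ are not constant, $I=I'=0$. Hence $\hat f\sim_\mu g$ and $\hat f\sim_\lambda h$.

\emph{Step 5: the equation for $\hat f$.} By \eqref{gg}, the function $[Q(D)-\kappa]\hat f\cdot\hat f$ is a constant multiple of $g^2$, and also a constant multiple of $h^2$. Since $\psi/\phi$ is not constant, it is zero.
\end{proof}

\subsection{Example: solitons}

Take $F=1$, that is, $f=f_0$. Let $p\ne0$ satisfy
\begin{equation}\label{curve}
k^2l-\tfrac23ck+(\tfrac16a+\lambda)l=0,\qquad 2k^3+l^3+(a-6\lambda)k-bl=0 .
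\end{equation}
Then $\psi=\e^{p\cdot\mathbf x}$ satisfies $\cC_f\psi=\lambda\nabla\psi$. By Lemma \ref{lem-N}, $(\cQ_f-\epsilon(\lambda))\psi$ is constant. It is also a constant multiple of $\psi$, so it vanishes, and $\psi$ solves \eqref{lin}. For $a=b=c=0$ and $\lambda\neq0$, the eight such points are $(\pm\sqrt{3\lambda},0)$ and the six points with $k^2=-\lambda$, $l^3=-8k^3$.

Let $p_1,p_2$ be distinct such points for the same $\lambda$, with $p_1+p_2\ne0$, and put $G=\e^{p_1\cdot\mathbf x}+\e^{p_2\cdot\mathbf x}$. The constant $K_\lambda$ is then a combination of non-constant exponentials, so it is zero. Thus $G$ is a 1-soliton solution with wave vector $p_1-p_2$. For a second pair $p_1',p_2'$ belonging to $\mu\neq\lambda$, formula \eqref{NSF-F} gives the solution
\[
\widehat F=\sum_{i,j=1}^2\frac{\cP(p_i-p_j')+3(\lambda-\mu)^2}{6(\lambda-\mu)}\,\e^{(p_i+p_j')\cdot\mathbf x},
\]
which has 2-soliton form up to an exponential factor.

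\section{Conservation laws}\label{sec-5}

Put $\lambda=z^2/3$, and substitute $\psi_x=(z+\rho)\psi$ and $\psi_t=\sigma\psi$ into $L\psi=M\psi=0$. This gives the Riccati-type equations
\begin{subequations}\label{Ric}
\begin{align}
&\tfrac43z^2\sigma+2z(\rho\sigma+\sigma_x+v)+\sigma_{xx}+2\rho\sigma_x+(\rho_x+\rho^2+u)\sigma+2v\rho=0,\\
&4z^2\rho+6z(\rho^2+\rho_x+u)+2\rho_{xx}+6\rho\rho_x+2\rho^3+6u\rho+\sigma_{tt}+3\sigma\sigma_t+\sigma^3+3w\sigma=0 .
\end{align}
\end{subequations}
They have a unique formal solution
\[
\rho=\sum_{n\ge1}\rho_nz^{-n},\qquad \sigma=\sum_{n\ge1}\sigma_nz^{-n},
\]
since the coefficients of $z^{2-n}$ express $\rho_n,\sigma_n$ through earlier terms. All $\rho_n,\sigma_n$ are differential polynomials in $u,v,w$. The first ones are
\begin{align*}
\rho_1&=-\tfrac32u, & \rho_2&=\tfrac94u_x, & \rho_3&=-\tfrac94u_{xx}-\tfrac38E,\\
\sigma_1&=-\tfrac32v, & \sigma_2&=\tfrac94v_x, & \sigma_3&=-\tfrac94v_{xx}.
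\end{align*}

Call a density \emph{trivial} if, on all solutions of \eqref{Hn}, it equals a fixed constant plus the $x$-derivative of a fixed differential polynomial in $u,v,w$.

\begin{theorem}\label{thm-cl}
Every solution of \eqref{Hn} satisfies
\begin{equation}\label{cl}
\partial_t\rho_n=\partial_x\sigma_n,\qquad n\ge1 .
\end{equation}
There is an infinite set $\mathcal N$ of positive integers such that, for every $\kappa$, no nonzero finite linear combination of the densities $\rho_{6j-1}$, $j\in\mathcal N$, is trivial.
\end{theorem}

\begin{proof}
Fix a point $(x_0,t_0)$ and define the formal series
\[
\psi=\e^{zx}\exp\Bigl(\int_{x_0}^x\rho\,dx+\int_{t_0}^t\sigma(x_0,t)\,dt\Bigr),\qquad
\eta=\int_{x_0}^x(\rho_t-\sigma_x)\,dx .
\]
Then $\psi_x=(z+\rho)\psi$ and $\psi_t=(\sigma+\eta)\psi$. So $L\psi/\psi$ and $M\psi/\psi$ are the left sides of \eqref{Ric} with $\sigma$ replaced by $\sigma+\eta$.

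Suppose that $\eta=\eta_nz^{-n}+O(z^{-n-1})$ with $\eta_n$ not identically zero. Then
\[
\e^{-zx}L\psi=\tfrac43\eta_nz^{2-n}+O(z^{1-n}),\qquad \e^{-zx}M\psi=O(z^{-n}).
\]
By Theorem \ref{thm-lax}, $(M+\alpha)L\psi=(L-\beta)M\psi$. As operators,
\[
\e^{-zx}M\e^{zx}=4z^2\partial_x+O(z),\qquad \e^{-zx}L\e^{zx}=O(z^2).
\]
The coefficient of $z^{4-n}$ therefore gives $\frac{16}3\partial_x\eta_n=0$. Since $\eta_n$ vanishes at $x=x_0$, it vanishes identically, a contradiction. Thus $\eta=0$, which proves \eqref{cl}.

For the second assertion, evaluate the densities at constant $u,v,w$. Equations \eqref{Ric} are homogeneous if $z,\rho,\sigma$ have weight 1 and $u,v,w$ have weight 2. Hence $\rho_{6j-1}$ becomes a homogeneous polynomial of degree $3j$ in $u,v,w$. Let $n_j$ be its coefficient of $v^{3j}$.

To study the $n_j$, take $u=w=0$ and write $z+\rho=zy$. Eliminating $\sigma$ from \eqref{Ric} gives
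\[
(y^2-1)\bigl(y^2+\tfrac13\bigr)^3=4\xi y^2,\qquad \xi=v^3z^{-6},
\]
and so $y=1+\sum_{j\ge1}n_j\xi^j$. This series is not constant. Nor is it a polynomial of degree $m\ge1$, which would require $8m=2m+1$. Hence $\mathcal N=\{j:n_j\ne0\}$ is infinite.

Now $u=0$, $w=-\kappa/(3v)$ is a constant solution of \eqref{Hn} for each $v\ne0$. On this family
\[
\rho_{6j-1}=n_jv^{3j}+O(v^{3j-2}),\qquad v\to\infty .
\]
A nonzero finite combination of the $\rho_{6j-1}$ with $j\in\mathcal N$ is thus unbounded on the family. A trivial density takes the same value on all constant solutions.
\end{proof}

For example, $n_1=27/32$, and the first conservation law with a cubic density can be written as
\[
\bigl(2u^3+v^3-u_x^2-2v_xv_t-2\kappa u\bigr)_t=\bigl(3v^2w-v_t^2-2u_xv_x\bigr)_x .
\]
The difference of the two sides is $2v_x(E-\kappa)$.

\section{Concluding remarks}\label{sec-6}

For all values of its three parameters, the Hietarinta equation has the Lax pair \eqref{LM}, the zero-curvature representation \eqref{zc}, the B\"acklund transformation \eqref{BT-F} with superposition formula \eqref{NSF-F}, and the conservation laws \eqref{cl}. This answers the question about equation \eqref{Hie} raised in \cite{ZLZ,Zhang-2026}. The results hold on arbitrary smooth backgrounds, not only on soliton solutions.

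The cubic part of the Lax pair comes from a covariant of the quartic $Q$. The Hessian of $Q$ is $-9\mathcal H$ with $\mathcal H=l(8k^3+l^3)$, and $C=\frac1{24}(\mathcal H_l,-\mathcal H_k)^{\mathsf T}$. The $\mathfrak{so}(8)$ structure, together with the three parameters $\lambda,\mu,\nu$ of zero sum in \eqref{Mou}, suggests a connection with triality. We expect the case $\kappa=0$ to belong to a non-principal hierarchy of type $D_4^{(3)}$ in the sense of \cite{KW,dGHM}, with $x$ and $t$ as two times of degree one. We have not proved this, and none of our results depends on it.

We have not treated the Hamiltonian structure or the inverse scattering transform of \eqref{Hn}. The linear system \eqref{UV} provides a starting point for both.

\end{document}
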